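\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\addtolength{\parskip}{+1ex}

\title[Hypercontractivity for free products by doubling]{Hypercontractivity for free products\\ by doubling}
\author{Claude}
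\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Junge, Palazuelos, Parcet, Perrin and Ricard that the Ornstein-Uhlenbeck semigroup on a free product of Clifford algebras is hypercontractive at the optimal time. The reduced words of the free product form a projective representation of a right-angled Coxeter group. Each generator determines a subgroup of index two, which is a group of the same kind and in which words become shorter. An induction on the total length of a polynomial then reduces the $L_p \to L_2$ estimate to the Ball-Carlen-Lieb inequality. No matrix model, random signs or central limit theorem are needed.
\end{abstract}

\maketitle

\section*{{\bf Introduction}}

Let $x$ be a symmetric random sign and let $1 < p \le 2$. In its $L_p \to L_2$ form, the two-point inequality of Bonami and Gross \cite{Bonami,Gross1} reads
$$\|a + bx\|_p^2 \, \ge \, |a|^2 + (p-1)|b|^2$$
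for scalars $a,b$. Applied to one coordinate after another, it gives optimal hypercontractivity on the discrete cube. We will show that a free product can also be treated one sign at a time, provided that new signs are allowed to appear along the way.

Consider first the groups $\G_n = \Z_2 * \cdots * \Z_2$ and $\F_n = \Z * \cdots * \Z$ with $n$ factors. If $\mathrm{G}$ is one of them, let $\lambda$ be its left regular representation and $\LL(\mathrm{G})$ its von Neumann algebra with the canonical trace. The word length defines the free Poisson semigroup $\PP_{\mathrm{G},t}\lambda(g) = e^{-t|g|}\lambda(g)$. We write $\A_{sym}^n$ for the von Neumann subalgebra of $\LL(\F_n)$ generated by the operators $\lambda(g_j) + \lambda(g_j)^*$, where $g_1, \ldots, g_n$ are the free generators. Throughout the paper
$$t_{p,q} \, = \, \frac12 \log \frac{q-1}{p-1}.$$
Junge, Palazuelos, Parcet, Perrin and Ricard \cite{JPPPR} proved the following.

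\begin{TheoA}
Let $1 < p \le q < \infty$.
\begin{enumerate}
\item[i)] $\PP_{\G_n,t}: L_p(\LL(\G_n)) \to L_q(\LL(\G_n))$ has norm $1$ if and only if $t \ge t_{p,q}$.
\item[ii)] $\PP_{\F_n,t}: L_p(\LL(\F_n)) \to L_q(\LL(\F_n))$ has norm $1$ whenever $t \ge 2 t_{p,q}$.
\item[iii)] $\PP_{\F_n,t}: L_p(\A_{sym}^n) \to L_q(\A_{sym}^n)$ has norm $1$ if and only if $t \ge t_{p,q}$.
\end{enumerate}
\end{TheoA}

Part ii) has since been improved. Ricard and Xu \cite{RX} reached the optimal time for $p=2$ and $q \ge 4$. Xie and Zhang \cite{XZ} recently reached it for all exponents, by combining the cubic majorant of Frank and Ivanisvili with a third moment estimate of Haagerup type, and their proof covers $\G_n$ as well. Yao \cite{Yao1,Yao2} gave other proofs for $\F_n$.

In \cite{JPPPR}, Theorem A is derived from a result on the gaussian side of the theory. The time $t_{p,q}$ is optimal for the Ornstein-Uhlenbeck semigroup on bosons by Nelson \cite{Nelson}, on fermions by Carlen and Lieb \cite{CL}, and on $q$-gaussians by Biane \cite{Biane}. The main theorem of \cite{JPPPR} extends the fermionic case to free products.

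\begin{TheoB}
Let $\M = \mathcal{C}(\R^{d_1}) * \cdots * \mathcal{C}(\R^{d_n})$ be a reduced free product of Clifford algebras, and let $\OO_{\M,t}$ be the free product of their Ornstein-Uhlenbeck semigroups. For $1 < p \le q < \infty$,
$$\big\| \OO_{\M,t}: L_p(\M) \to L_q(\M) \big\| \, = \, 1 \quad \Leftrightarrow \quad t \, \ge \, t_{p,q}.$$
\end{TheoB}

The original proof approximates $\M$ by spin algebras with random commutation signs. It requires an almost sure central limit theorem in the style of Speicher \cite{Speicher}, a second approximation argument for the semigroup, and Biane's theorem for spin algebras. The extension by Junge and Zeng \cite{JZ} to mixed $q$-gaussians also passes through these models, and we know of no earlier proof of Theorem B that avoids them. In particular, the third moment estimate of \cite{XZ} is false already on a single large Clifford algebra, see Remark \ref{cubic}.

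Our purpose is to prove Theorem B directly. Choose a generator $x$ and split a polynomial as $f = a + b$, where $a$ is even and $b$ is odd in $x$. The convexity inequality of Ball, Carlen and Lieb \cite{BCL} gives
$$\|f\|_p^2 \, \ge \, \|a\|_p^2 + (p-1) \|bx\|_p^2.$$
In a Clifford algebra $x$ has now disappeared from $a$ and $bx$, and Carlen and Lieb conclude by induction on the number of generators. In a free product $x$ survives, in words such as $xyx$. The remedy is to \emph{regard each such conjugate $xyx$ as a new generator}. The enlarged family satisfies relations of the same type as before. There may be almost twice as many generators, but the words have become shorter. So we use induction on the total length of the words in $f$.

This induction, Proposition \ref{key}, is the only new step. Its ingredients are known. Iteration of the convexity inequality is the method of \cite{CL,Biane} and of \cite[Corollary 4]{RX}, and a logarithmic Sobolev counterpart of a single step is contained in Yao's work on crossed products \cite{Yao2}. The change of generators is the doubling of a right-angled Coxeter group along a vertex \cite[Section 12.1]{DO}, and towers of doublings were used by Agol \cite{Agol} for a different purpose. We include proofs of the doubling lemma, of the convexity inequality, and of Gross' passage from $L_p \to L_2$ to $L_p \to L_q$ estimates. Thus no earlier hypercontractivity theorem is assumed.

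\section{{\bf Preliminaries}}

In what follows, $(\N,\tau)$ is a von Neumann algebra with a normal faithful tracial state, and $\|x\|_p = \tau(|x|^p)^{1/p}$. This section fixes notation and recalls two classical lemmas. A reader who knows them may go on to Section \ref{OU}.

\subsection{Free products of Clifford algebras}\label{defs}

The algebra $\M_\alpha = \mathcal{C}(\R^{d_\alpha})$ is generated by $d_\alpha \ge 1$ anticommuting self-adjoint unitaries $x_i^\alpha$. For $A \subset \{1, \ldots, d_\alpha\}$, let $x_A^\alpha$ be the product of the $x_i^\alpha$ with $i \in A$, in increasing order. These products form a linear basis, and
\begin{equation}\label{CAR}
x_A^\alpha x_B^\alpha \, = \, \pm \, x_{A \triangle B}^\alpha.
\end{equation}
The trace vanishes on $x_A^\alpha$ for $A \neq \emptyset$, and the Ornstein-Uhlenbeck semigroup multiplies $x_A^\alpha$ by $e^{-t|A|}$. A \emph{reduced word} in the free product $(\M,\tau)$ is an element
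\begin{equation}\label{word}
x_{A_1}^{\alpha_1} x_{A_2}^{\alpha_2} \cdots x_{A_k}^{\alpha_k} \qquad \mbox{with} \quad A_j \neq \emptyset, \quad \alpha_j \neq \alpha_{j+1}.
\end{equation}
The empty word is $\1$, and the others have trace zero by freeness. The reduced words span a weak-$*$ dense $*$-subalgebra. The free product map $\OO_{\M,t}$ is the normal, unital, completely positive and trace preserving map which multiplies \eqref{word} by $e^{-t(|A_1| + \cdots + |A_k|)}$, see \cite[Theorem 3.8]{BD}.

\subsection{The convexity inequality}

The next lemma is due to Ball, Carlen and Lieb \cite{BCL} for matrices, and is \cite[Theorem 2]{RX} in general. The proof is a condensed version of theirs, written with divided differences as in \cite{Zhang}.

\begin{lemma}\label{BCL}
If $1 < p \le 2$ and $a, b \in \N$, then
$$\|a+b\|_p^2 + \|a-b\|_p^2 \, \ge \, 2\|a\|_p^2 + 2(p-1)\|b\|_p^2.$$
\end{lemma}

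\begin{proof}
Replacing each $x$ by $\big(\begin{smallmatrix} 0 & x \\ x^* & 0 \end{smallmatrix}\big)$, we may suppose that $a$ and $b$ are self-adjoint. Put $\omega(y) = (y^2+\eps)^{1/2}$, $\varphi = \omega^p$ and $\psi(t) = \tau(\varphi(a+tb))$. It is enough to prove $(\psi^{2/p})'' \ge 2(p-1)\|b\|_p^2$ and let $\eps \to 0$.

Fix $t$ and put $c = a+tb$, $w = \omega(c)$. Write $L_x, R_x$ for left and right multiplication by $x$ on $L_2(\N)$. Then
$$\psi''(t) \, = \, \int_0^1 \big\langle b, \varphi''\big(\theta L_c + (1-\theta) R_c\big) b \big\rangle \, d\theta.$$
Indeed, both sides equal $m \sum_{i+j=m-2} \tau(c^i b c^j b)$ for the function $y^m$, and $\varphi$ is a $C^2$ limit of polynomials on compact intervals. Now $\varphi'' \ge p(p-1)\omega^{p-2}$, the function $\omega$ is convex, and $L_c$ commutes with $R_c$. Hence the integrand is at least $p(p-1) \langle b, T^{p-2} b \rangle$, where $T = \theta L_w + (1-\theta) R_w$.

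Let $\B$ be the abelian von Neumann algebra generated by $b$, and let $v$ be the conditional expectation of $w$ onto $\B$. The compression of $T$ to $L_2(\B)$ is multiplication by $v$. As $y^{p-2}$ is operator convex on $(0,\infty)$, Jensen's operator inequality and H\"older's inequality in $\B$ give
$$\langle b, T^{p-2} b \rangle \, \ge \, \tau(v^{p-2} b^2) \, \ge \, \|v\|_p^{p-2} \|b\|_p^2 \, \ge \, \|w\|_p^{p-2} \|b\|_p^2.$$
Since $\|w\|_p^p = \psi(t)$, we get $(\psi^{2/p})'' \ge \frac2p \psi^{2/p-1} \psi'' \ge 2(p-1)\|b\|_p^2$.
\end{proof}

\subsection{Gross' argument}

Let $(P_t)_{t \ge 0}$ be normal, unital, completely positive and trace preserving maps on $\N$. Assume that $P_t u_j = e^{-t \ell_j} u_j$, where the $\ell_j$ are nonnegative integers and $(u_j)$ is an orthonormal basis of $L_2(\N)$ whose linear span $\A$ is a weak-$*$ dense unital $*$-subalgebra of $\N$. The following is standard \cite{Gross1,Gross2,CL,OZ}.

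\begin{lemma}\label{Gross}
Suppose that, for all finite sums and all $1 < p \le 2$,
\begin{equation}\label{p2}
\Big\| \sum\nolimits_j c_j u_j \Big\|_p^2 \, \ge \, \sum\nolimits_j (p-1)^{\ell_j} |c_j|^2.
\end{equation}
Then $\|P_t: L_p(\N) \to L_q(\N)\| = 1$ whenever $1 < p \le q < \infty$ and $t \ge t_{p,q}$.
\end{lemma}

\begin{proof}
Define $N u_j = \ell_j u_j$ and $\E(x) = \sum_j \ell_j |\langle u_j, x \rangle|^2 \in [0,\infty]$. For $x \in \N$ positive and invertible, put $\Ent(x) = \tau(x \log x) - \tau(x) \log \tau(x)$. By $L_2$-continuity \eqref{p2} holds on all of $\N$. Since $1 - (p-1)^\ell \le (2-p)\ell$, it implies $\|x\|_2^2 - \|x\|_p^2 \le (2-p)\E(x)$. Dividing by $2-p$ and letting $p \uparrow 2$, we obtain
\begin{equation}\label{LSI}
\Ent(x^2) \, \le \, 2 \, \E(x).
\end{equation}

Next, for $r > 1$ and $h > 0$ we have
\begin{equation}\label{SV}
\tau\big( x^{r/2} (\mathrm{id}-P_h)(x^{r/2}) \big) \, \le \, \frac{r^2}{4(r-1)} \, \tau\big( x^{r-1} (\mathrm{id}-P_h)(x) \big).
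\end{equation}
By norm approximation it suffices to check this when $x$ has a finite spectral decomposition $\sum_i a_i e_i$. The numbers $m_{ik} = \tau(e_i P_h e_k)$ are nonnegative and symmetric, with $\sum_k m_{ik} = \tau(e_i)$. Therefore
$$\tau\big( x^\beta (\mathrm{id}-P_h)(x^\gamma) \big) \, = \, \frac12 \sum\nolimits_{i,k} m_{ik} (a_i^\beta - a_k^\beta)(a_i^\gamma - a_k^\gamma),$$
and \eqref{SV} follows from the Cauchy-Schwarz inequality applied to $\int_{a_k}^{a_i} y^{r/2-1} dy$. If moreover $x \in \A$, divide \eqref{SV} by $h$, let $h \to 0$ and use \eqref{LSI} for $x^{r/2}$. This gives
$$\Ent(x^r) \, \le \, \frac{r^2}{2(r-1)} \, \tau(x^{r-1} N x).$$

Now take any $1 < p < \infty$ and a positive invertible $f \in \A$. With $x = P_t f$ and $r = 1 + (p-1)e^{2t}$,
$$\frac{d}{dt} \log \|x\|_r \, = \, \frac{1}{\tau(x^r)} \Big( \frac{2(r-1)}{r^2} \Ent(x^r) - \tau(x^{r-1} N x) \Big) \, \le \, 0.$$
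For $t \ge t_{p,q}$ we have $q \le r$, so $\|P_t f\|_q \le \|f\|_p$. By Kaplansky's density theorem, applied to $f^{1/2}$, this extends to all positive $f \in \N$. For arbitrary $f \in \N$, apply $P_t$ to the entries of the positive matrix $\big(\begin{smallmatrix} |f^*| & f \\ f^* & |f| \end{smallmatrix}\big)$. The result is positive, so $P_t f = (P_t|f^*|)^{1/2} \, k \, (P_t|f|)^{1/2}$ with $\|k\| \le 1$. H\"older's inequality gives $\|P_t f\|_q \le \|f\|_p$, with equality for $f = \1$.
\end{proof}

\begin{remark}\label{necessity}
\emph{Suppose that $P_t x = e^{-t} x$ for some self-adjoint $x \neq 0$ of trace zero. Since $\|\1 + \eps x\|_p = 1 + \frac{p-1}{2} \eps^2 \tau(x^2) + O(\eps^3)$, the inequality $\|P_t f\|_q \le \|f\|_p$ for the elements $f = \1 + \eps x$ forces $(q-1)e^{-2t} \le p-1$, that is, $t \ge t_{p,q}$.}
\end{remark}

\section{{\bf The free Ornstein-Uhlenbeck semigroup}}\label{OU}

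In this section we prove Theorem B. By Lemma \ref{Gross}, the task is to establish \eqref{p2} for reduced words. We do so for a class of groups which is stable under the change of generators described in the Introduction.

\subsection{Doubling}

A \emph{right-angled Coxeter group} is a pair $(W,S)$, where $S$ is a finite set and
$$W \, = \, \big\langle S \ \big| \ z^2 = e \ \mbox{ for } z \in S, \quad yz = zy \ \mbox{ for } \{y,z\} \in E \big\rangle$$
for some set $E$ of two-element subsets of $S$. Let $|g|$ be the word length with respect to $S$.

Fix $s \in S$ and put $T = S \setminus \{s\}$. Let $\chi: W \to \{\pm 1\}$ be the character with $\chi(s) = -1$ and $\chi = 1$ on $T$, and let $W' = \ker \chi$. For $g \in W$, denote by $g'$ the one of $g$, $gs$ which lies in $W'$.

\begin{lemma}\label{doubling}
The group $W'$ with generators $S' = T \cup sTs$ is a right-angled Coxeter group. If $s$ occurs $k$ times in a shortest word for $g \in W$, then the length of $g'$ with respect to $S'$ satisfies $|g'|_{S'} \le |g| - k$.
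\end{lemma}

\begin{proof}
Take a second copy $\bar{T} = \{\bar{z} : z \in T\}$ of $T$, and identify $\bar{z}$ with $z$ exactly when $\{s,z\} \in E$. Let $H$ be the right-angled Coxeter group on $T \cup \bar{T}$ with commuting pairs $\{y,z\}$ and $\{\bar{y},\bar{z}\}$, for $y,z \in T$ with $\{y,z\} \in E$. The exchange $z \leftrightarrow \bar{z}$ defines an action of $\Z_2$ on $H$. A presentation of $H \rtimes \Z_2$ is obtained by adding a generator $s$ and the relations $s^2 = e$ and $szs = \bar{z}$ for $z \in T$. Eliminate the generators in $\bar{T} \setminus T$. What remains are the defining relations of $W$, together with conjugates by $s$ of some of them. Hence $W = H \rtimes \langle s \rangle$ and $H = W'$.

For the second assertion, move all the letters $s$ to the right end of the word by means of $sz = \bar{z}s$. This writes $g$ as a product of $|g|-k$ elements of $S'$ followed by $s^k$, and that product is $g'$.
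\end{proof}

\subsection{The induction}

We say that a family $(u_g)_{g \in W}$ of unitaries in $(\N,\tau)$ is \emph{regular} if $u_e = \1$, each $u_g u_h$ is a scalar multiple of $u_{gh}$, and $\tau(u_g) = 0$ for $g \neq e$. A regular family is orthonormal and spans a $*$-algebra. Its restriction to a subgroup is regular.

\begin{proposition}\label{key}
Let $(W,S)$ be a right-angled Coxeter group, $(u_g)_{g \in W}$ a regular family and $1 < p \le 2$. For every finite set $F \subset W$ and all scalars $c_g$,
$$\Big\| \sum_{g \in F} c_g u_g \Big\|_p^2 \, \ge \, \sum_{g \in F} (p-1)^{|g|} |c_g|^2.$$
\end{proposition}

\begin{proof}
We use induction on $m = \sum_{g \in F} |g|$, for all groups and all regular families at once. If $m = 0$, then $F \subset \{e\}$ and there is equality. Otherwise, fix a shortest word for each $g \in F$ and choose a letter $s$ which occurs in at least one of them. Let $F_\pm = \{g \in F : \chi(g) = \pm 1\}$ and
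$$a \, = \, \sum_{g \in F_+} c_g u_g, \qquad b \, = \, \sum_{g \in F_-} c_g u_g.$$
The map $u_g \mapsto \chi(g) u_g$ is a trace preserving $*$-automorphism of the span of the family, and it sends $a+b$ to $a-b$. Thus $|a+b|^2$ and $|a-b|^2$ have the same moments, and $\|a+b\|_p = \|a-b\|_p$. Since $u_s$ is unitary, Lemma \ref{BCL} gives
$$\|a+b\|_p^2 \, \ge \, \|a\|_p^2 + (p-1) \|b u_s\|_p^2.$$

The map $g \mapsto g'$ is injective on each of $F_+$ and $F_-$. We have $a = \sum_{F_+} c_g u_{g'}$ and $b u_s = \sum_{F_-} \zeta_g c_g u_{g'}$, for some scalars $\zeta_g$ of modulus $1$. By Lemma \ref{doubling} and the choice of $s$, $\sum_{g \in F} |g'|_{S'} < m$. So the induction hypothesis applies to $a$ and to $b u_s$ in $(W',S')$, and
$$\|a+b\|_p^2 \, \ge \, \sum_{g \in F_+} (p-1)^{|g'|_{S'}} |c_g|^2 + \sum_{g \in F_-} (p-1)^{|g'|_{S'} + 1} |c_g|^2.$$
Every word for an element of $F_-$ contains $s$. By Lemma \ref{doubling} again, each exponent on the right is therefore at most $|g|$. As $p-1 \le 1$, the proof is complete.
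\end{proof}

\subsection{Hypercontractivity bounds}

It remains to recognize the reduced words of $\M$ as a regular family.

\begin{proof}[{\bf Proof of Theorem B}]
The group $W = \Z_2^{d_1} * \cdots * \Z_2^{d_n}$ is a right-angled Coxeter group, with generators $s_i^\alpha$ which commute when they have the same index $\alpha$. Put $s_A^\alpha = \prod_{i \in A} s_i^\alpha$. Each $g \in W$ has a unique normal form $s_{A_1}^{\alpha_1} \cdots s_{A_k}^{\alpha_k}$ with $A_j \neq \emptyset$ and $\alpha_j \neq \alpha_{j+1}$, and $|g| = |A_1| + \cdots + |A_k|$. Let $u_g$ be the corresponding reduced word \eqref{word}.

By \eqref{CAR}, a product of two words reduces in $\M$ exactly as it does in $W$, up to a sign. Thus $u_g u_h = \pm u_{gh}$. By Section \ref{defs}, the family $(u_g)$ is regular, its span is weak-$*$ dense, and $\OO_{\M,t} u_g = e^{-t|g|} u_g$. Proposition \ref{key} is then the hypothesis \eqref{p2} of Lemma \ref{Gross}, so the condition $t \ge t_{p,q}$ is sufficient. It is necessary by Remark \ref{necessity} with $x = x_1^1$.
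\end{proof}

\subsection{Further comments}

The signs in \eqref{CAR} played no role. Hence the same proof applies to Biane's spin algebras and to their free products. It also applies to the word length semigroup on $\LL(W)$ for any right-angled Coxeter group $W$, which is completely positive by \cite{BJS}. These cases can be obtained from \cite{JZ} as well. We do not treat the extension to $q$-gaussians with $-1 < q < 1$ discussed in \cite{JPPPR}, for which our argument would still have to be followed by a central limit theorem.

\begin{remark}\label{cubic}
\emph{The method of \cite{XZ} rests on the estimate $\tau(u^3) \le 3\|u\|_2^2 Q + Q^3$ for self-adjoint $u$ of trace zero, where $Q^2 = \E(u) - \|u\|_2^2$. In $\mathcal{C}(\R^{2k})$ the elements $y_j = \mathrm{i} \, x_{2j-1} x_{2j}$ are independent commuting signs. For $u = \prod_{j=1}^k (\1 + y_j) - \1$ we find $\tau(u^3) = 4^k - 3 \cdot 2^k + 2$, whereas $\|u\|_2^2 \le 2^k$ and $Q^2 \le 2k \, 2^k$. So the estimate fails for large $k$.}
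\end{remark}

\section{{\bf The free Poisson semigroup}}

We finish by deducing Theorem A. The reductions are those of \cite[Section 3]{JPPPR}, except that in iii) we work with a bijection between words. Recall that a trace preserving $*$-homomorphism between unital $*$-subalgebras preserves the moments of $f^*f$, and hence all $L_p$ norms.

\begin{proof}[{\bf Proof of Theorem A}]
Part i) is Theorem B with $d_1 = \cdots = d_n = 1$. For the other two parts, label the generators of $\G_{2n}$ as $z_{\pm 1}, \ldots, z_{\pm n}$ and put $g_{-j} = g_j^{-1}$.

The homomorphism $\Phi: \F_n \to \G_{2n}$ given by $\Phi(g_j) = z_j z_{-j}$ sends reduced words to reduced words of twice the length. It therefore induces a trace preserving embedding of the group algebras, with $\Phi \circ \PP_{\F_n,t} = \PP_{\G_{2n},t/2} \circ \Phi$. So ii) follows from i).

For iii), let $\sigma$ be the automorphism of $\F_n$ with $\sigma(g_j) = g_{-j}$, and define
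$$\Psi(g_{j_1} g_{j_2} g_{j_3} g_{j_4} \cdots) \, = \, z_{j_1} z_{-j_2} z_{j_3} z_{-j_4} \cdots.$$
Two adjacent letters cancel on the left exactly when they cancel on the right. Hence $\Psi: \F_n \to \G_{2n}$ is a well defined bijection which preserves length, and
$$\Psi(gh) \, = \, \Psi(g) \Psi\big(\sigma^{|g|}(h)\big), \qquad \Psi(g)^{-1} \, = \, \Psi\big(\sigma^{|g|}(g^{-1})\big).$$
These identities show that the linear extension of $\Psi$ is a trace preserving $*$-homomorphism on the algebra $\B$ of $\sigma$-invariant polynomials. The semigroup $\PP_{\F_n,t}$ preserves $\B$, and $\Psi \circ \PP_{\F_n,t} = \PP_{\G_{2n},t} \circ \Psi$. By i), we get $\|\PP_{\F_n,t} f\|_q \le \|f\|_p$ for $f \in \B$ and $t \ge t_{p,q}$. The algebra $\B$ contains all polynomials in the operators $\lambda(g_j) + \lambda(g_j)^*$, and these are dense in $L_p(\A_{sym}^n)$. This proves sufficiency. Necessity follows from Remark \ref{necessity} with $x = \lambda(g_1) + \lambda(g_1)^*$.
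\end{proof}

\end{document}
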